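\documentclass[a4paper,10pt]{article}
\usepackage[margin=20mm,nohead]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{cor}{Corollary}

\newcommand{\Qset}{\mathbb{Q}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\eps}{\varepsilon}

\title{Blocking arborescences by deleting nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A minimum weight set of arcs whose deletion destroys all spanning
arborescences of a digraph can be found in polynomial time. If nodes are
deleted instead of arcs, then the problem is NP-hard. B\'erczi,
Chandrasekaran, Kir\'aly, Lee and Xu gave a 2-approximation for this
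\emph{node double cut problem}, and they ruled out every factor below $3/2$
under the Unique Games Conjecture. We close the gap with a deterministic
polynomial time $3/2$-approximation algorithm. The same method gives the
factor $3/2+\eps$ for the global node bicut problem and the factor $4/3$ for
the node version of $(s,*,t)$-linear 3-cut, which match the known lower bounds
as well. The method loosely resembles the anchor nodes of Bern\'ath and Pap: we show
that a bounded number of anchors locate both sides of an arbitrary directed
cut, up to a small error. The running times are polynomials of very high
degree.
\end{abstract}

\section{Introduction}

Throughout, $D=(V,A)$ is a digraph on $n$ nodes and $w:V\to\Qset_+$ is a
nonnegative weight function on its nodes. A \textbf{spanning arborescence} is
a spanning tree whose arcs are directed away from one node, its \textbf{root}.
The root is not prescribed, so $D$ has a spanning arborescence exactly if some
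node can broadcast to all the others. We ask how many nodes must fail before
this becomes impossible.

\begin{problem}[Node Double Cut]\label{prob:double}
Given $D$ and $w$, find a set $X\subsetneq V$ of minimum weight such that
$D-X$ has no spanning arborescence.
\end{problem}

With unit weights, the optimum measures the fault tolerance of a directed
network. By a theorem of Tseng and Vaidya \cite{TV}, synchronous consensus can
be reached in spite of $f$ crashed nodes if and only if a spanning
arborescence survives the deletion of any $f$ nodes.

Bern\'ath and Pap \cite{BP} solved the arc deletion problem, even in the much
more general setting where only the minimum cost arborescences are to be
destroyed. B\'erczi, Chandrasekaran, Kir\'aly, Lee and Xu \cite{BCKLX} pointed
out that those techniques do not carry over to node deletion. They proved that
Problem \ref{prob:double} is NP-hard, that it can be approximated within 2,
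and that no factor below $3/2$ is possible under the Unique Games Conjecture
(UGC) of Khot \cite{Khot}. They left similar gaps for the following two
problems.

\begin{problem}[Node Bicut]\label{prob:bicut}
Given $D$ and $w$, find a set $X\subseteq V$ of minimum weight such that $D-X$
has two nodes, neither of which is reachable from the other.
\end{problem}

\begin{problem}[Node $(s,*,t)$-Linear 3-Cut]\label{prob:lin}
Given $D$, $w$ and two nodes $s\ne t$, find a set $X\subseteq V-\{s,t\}$ of
minimum weight for which there is a node $r\in V-X-\{s,t\}$ such that, in
$D-X$, the node $s$ reaches neither $r$ nor $t$, and $r$ does not reach $t$.
\end{problem}

We determine the approximation threshold of all three problems. The table
compares our factors with the best earlier ones that we know of. All our
algorithms are deterministic and run in polynomial time (for any fixed
$\eps>0$ in the second row).

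\begin{center}
\begin{tabular}{l|c|c|c}
 & earlier factor & this paper & impossible under UGC \cite{BCKLX}\\ \hline
Node Double Cut & $2$ \cite{BCKLX} & $3/2$ (Theorem \ref{thm:main}) & $3/2-\eps$\\
Node Bicut & $2$ \cite{BCKLX} & $3/2+\eps$ (Theorem \ref{thm:bicut}) & $3/2-\eps$\\
Node $(s,*,t)$-Linear 3-Cut & $\sqrt2$ \cite{BCKM} & $4/3$ (Theorem \ref{thm:lin}) & $4/3-\eps$
\end{tabular}
\end{center}

Our method has a loose analogue in \cite{BP}, from which we take the term anchor. Let $\mu$ be the minimum
total in-degree of two disjoint non-empty node sets of a digraph. Bern\'ath
and Pap show that there is an \textbf{anchor node}, meaning that every
non-empty set avoiding it has in-degree at least $\mu/2$. They then argue that
an optimal solution follows the anchors, apart from a deviation that can be
guessed, because further deviations would exhibit a cheaper double cut. We use
a similar dichotomy, with a bounded \emph{set} of anchors on each side of the
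optimal solution. Either the anchors reveal the side of every node of the
solution, or some node fits on both sides, and then this node leads to a
different double cut which is cheap. The existence of such anchor sets
(Theorem \ref{thm:anchor}) is our main structural result. It does not follow
from the Helly property used in \cite{BP}; we derive it from a result in
voting theory, with the paths of a maximum flow acting as voters.

Here is the plan of the paper. Section \ref{sec:related} surveys earlier work.
In Section \ref{sec:variants} we reformulate Problem \ref{prob:double} and
relate it to cuts in a network. Section \ref{sec:special} treats the special
case in which the side of each node is known in advance. Section
\ref{sec:general} reduces the general case to this one: the anchor sets are
constructed in Sections \ref{sec:committee} and \ref{sec:anchor}, the nodes
fitting on both sides are handled in Section \ref{sec:both}, and the algorithm
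and its running time follow in Sections \ref{sec:alg} and \ref{sec:time}.
Problems \ref{prob:bicut} and \ref{prob:lin} are the subject of Section
\ref{sec:two}, and Section \ref{sec:further} collects some remarks.

\section{Related work}\label{sec:related}

The anchor nodes of \cite{BP} rest on the theorem of B\'ar\'asz, Becker and
Frank \cite{BBF} that the in-solid sets of a digraph have the Helly property.
Bern\'ath and Kir\'aly \cite{BK} extended the blocking algorithm of \cite{BP}
to unions of $k$ arborescences, for fixed $k$ and unit weights. These results
concern arc deletion. The extra difficulty with nodes is that one deleted node
may cut off two sets at the same time, and it is paid for only once.

The usual approach to a global cut problem is to guess one terminal in each
part and to solve the \textbf{fixed-terminal version}. This is how the earlier
factors in the table arise, and under UGC it cannot give more. The
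fixed-terminal version of Problem \ref{prob:double} is hard to approximate
within $2-\eps$ \cite{BCKLX}, and so is that of Problem \ref{prob:bicut}
\cite{CM,Lee}. For linear 3-cut with three given terminals, B\'erczi,
Chandrasekaran, Kir\'aly and Madan \cite{BCKM} showed that the right factor is
$\sqrt2$. Thus each of our theorems separates a global problem from its
fixed-terminal version. For the arc version of the bicut problem such a
separation was already obtained in \cite{BCKLX}.

Guessing several terminals on each side of a cut goes back to the $k$-cut
algorithm of Goldschmidt and Hochbaum \cite{GH}; see also Chandrasekaran and
Chekuri \cite{CC} for hypergraphs. There the terminals determine a part of an
optimal partition exactly, and the proofs use its optimality. Our anchor sets
give only approximate information, but they exist for every cut of every
directed network.

Lemma \ref{lem:committee} below, on \textbf{approximately stable committees},
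is due to Jiang, Munagala and Wang \cite{JMW}, who built on the stable
lotteries of Cheng, Jiang, Munagala and Wang \cite{CJMW}. We include a short
version of their argument, with a weaker constant. An improved constant can be
found in \cite{CLRVW}. The rounding in Section \ref{sec:special} is a variant
of the ball growing in \cite{BCKLX}, with two dependent radii. Dependent
thresholds with uniform marginals are familiar from covering problems in
partite hypergraphs \cite{AHK}.

The lower bounds in the table are quoted from \cite{BCKLX}. A proof of UGC was
recently announced \cite{OpenAI}; with it, they need only the assumption
$\mathrm{P}\ne\mathrm{NP}$. None of our proofs depends on UGC.

\section{The problem and its variants}\label{sec:variants}

We always assume that the instance at hand has a feasible solution, and we
write $\opt$ for its optimum value. Adding an element $v$ to a set $S$ is
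denoted by $S+v$. For $Z\subseteq V$, let $\Gamma(Z)$ be the set of nodes in
$V-Z$ that are tails of arcs entering $Z$.

\begin{definition}
A \emph{separated pair} $(Z_1,Z_2)$ consists of two disjoint non-empty subsets
of $V$ with no arc between them in either direction. Its cost is
$\cost(Z_1,Z_2)=w(\Gamma(Z_1)\cup\Gamma(Z_2))$.
\end{definition}

A non-empty digraph has no spanning arborescence if and only if it has two
disjoint non-empty node sets of in-degree zero (see \cite[Lemma 1]{BP}). So
$X$ is feasible in Problem \ref{prob:double} if and only if there is a
separated pair with
$\Gamma(Z_1)\cup\Gamma(Z_2)\subseteq X\subseteq V-(Z_1\cup Z_2)$. Hence
Problem \ref{prob:double} is equivalent to finding a separated pair of minimum
cost, and we work with this form.

A \textbf{network} is a digraph $(U,E)$ with capacities
$c:E\to\Qset_+\cup\{\infty\}$. For $C\subseteq U$, the set of arcs leaving $C$
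is $\delta(C)$, and $d(C)=c(\delta(C))$. The function $d$ is submodular. An
\textbf{$(S,T)$-cut} is a set $C$ with $S\subseteq C\subseteq U-T$, and
$\lambda(S,T)$ is the minimum of $d$ over these sets. If $\lambda(S,T)$ is
finite, then by submodularity there is a unique smallest minimum $(S,T)$-cut.
The following monotonicity property is standard.

\begin{claim}\label{cl:mono}
Let $S\subseteq S'$ and $T'\subseteq T$, and suppose that $\lambda(S,T)$ and
$\lambda(S',T')$ are finite. Then the smallest minimum $(S,T)$-cut $C$ is
contained in every minimum $(S',T')$-cut $C'$.
\end{claim}

\begin{proof}
As $C\cup C'$ is an $(S',T')$-cut, we have $d(C\cup C')\ge d(C')$, and so
$d(C\cap C')\le d(C)$. Since $C\cap C'$ is an $(S,T)$-cut, it equals $C$.
\end{proof}

We will compare cuts by their arc sets rather than by their node sets. The
\textbf{extra cost} of $C'$ over $C$ is
\[
\Delta(C'|C)=c(\delta(C')-\delta(C)).
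\]
For a given $C$, the extra cost can be minimized over all $(S',T')$-cuts $C'$
by one minimum cut computation, after setting the capacities in $\delta(C)$ to
zero.

We now define a network $H$, which is a node-split form of the two-copy
construction of \cite{BP}. It has four nodes $v^1,\bar v^1,v^2,\bar v^2$ for
each $v\in V$, and its arcs are the following:
\begin{itemize}
\item $\bar v^1v^1$ and $v^2\bar v^2$, of capacity $w(v)$, for every $v\in V$;
\item $v^1\bar u^1$ and $\bar u^2v^2$, of infinite capacity, whenever $u=v$ or
  $uv\in A$;
\item $v^1\bar v^2$ and $\bar v^1v^2$, of infinite capacity, for every
  $v\in V$.
\end{itemize}
For $S\subseteq V$ we write $S^i=\{v^i:v\in S\}$. For a node set $C$ of $H$
with $d(C)<\infty$, put
\begin{align*}
Z_1(C)&=\{v: v^1\in C\}, & X_1(C)&=\{v:\bar v^1\in C,\ v^1\notin C\},\\
Z_2(C)&=\{v: v^2\notin C\}, & X_2(C)&=\{v: v^2\in C,\ \bar v^2\notin C\}.
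\end{align*}
The arcs in $\delta(C)$ are $\bar v^1v^1$ for $v\in X_1(C)$ and $v^2\bar v^2$
for $v\in X_2(C)$. In particular, $d(C)=w(X_1(C))+w(X_2(C))$.

\begin{claim}\label{cl:H}
\begin{enumerate}
\item[(a)] If $d(C)<\infty$, then $\Gamma(Z_i(C))\subseteq X_i(C)$ for
  $i=1,2$, and the three sets $Z_1(C)$, $Z_2(C)$ and $X_1(C)\cup X_2(C)$ are
  pairwise disjoint. Consequently $(Z_1(C),Z_2(C))$ is a separated pair,
  provided that both sets are non-empty.
\item[(b)] Every separated pair satisfies
  $\lambda(Z_1^1,Z_2^2)\le 2\,\cost(Z_1,Z_2)$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) No infinite arc leaves $C$. The arcs of the second kind with $u=v$ show
that $Z_1(C)\cup X_1(C)=\{v:\bar v^1\in C\}$ and
$Z_2(C)\cup X_2(C)=\{v:\bar v^2\notin C\}$. Those with $uv\in A$ give
$\Gamma(Z_i(C))\subseteq X_i(C)$. The arcs of the third kind show that
$Z_i(C)$ is disjoint from $Z_{3-i}(C)\cup X_{3-i}(C)$.

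(b) Let $C$ consist of the nodes $v^1$ with $v\in Z_1$, the nodes $\bar v^1$
with $v\in Z_1\cup\Gamma(Z_1)$, the nodes $v^2$ with $v\notin Z_2$, and the
nodes $\bar v^2$ with $v\notin Z_2\cup\Gamma(Z_2)$. No infinite arc leaves
$C$, and $d(C)=w(\Gamma(Z_1))+w(\Gamma(Z_2))$.
\end{proof}

Minimum cuts in $H$ therefore give a 2-approximation. The loss comes from the
nodes of $X_1(C)\cap X_2(C)$, which are charged twice.

\section{Known sides -- a special case}\label{sec:special}

Suppose that we are told, for each node, which of the two sets it is allowed
to belong to.

\begin{problem}\label{prob:sides}
Given $D$, $w$, a partition $V=V_1\cup V_2$ and nodes $s\in V_1$, $t\in V_2$,
find a separated pair of minimum cost with $s\in Z_1\subseteq V_1$ and
$t\in Z_2\subseteq V_2$.
\end{problem}

Consider the linear program that minimizes $\sum_v w(v)x_v$ over
$x,z\in\Rset_+^V$ subject to $z_s=z_t=1$ and
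\begin{equation}\label{eq:lp}
\begin{aligned}
z_v+x_v&\le 1 &&\text{for } v\in V,\\
z_v&\le z_u+x_u &&\text{for } uv\in A \text{ with $u,v$ in the same class},\\
z_v&\le x_u &&\text{for } uv\in A \text{ with $u,v$ in different classes}.
\end{aligned}
\end{equation}
This is a relaxation of Problem \ref{prob:sides}: take $z$ and $x$ to be the
incidence vectors of $Z_1\cup Z_2$ and $\Gamma(Z_1)\cup\Gamma(Z_2)$,
respectively.

\begin{lemma}\label{lem:round}
From a feasible solution $(x,z)$ of this program we can compute in polynomial
time a feasible solution of Problem \ref{prob:sides} of cost at most
$\frac32\sum_v w(v)x_v$.
\end{lemma}

\begin{proof}
Pick $\theta$ uniformly from $(\frac13,\frac23]$, and let
$(\theta_1,\theta_2)$ be $(\theta,\theta+\frac13)$ or
$(\theta+\frac13,\theta)$, each with probability $\frac12$. Then both
$\theta_1$ and $\theta_2$ are uniform on $(\frac13,1]$. For $i=1,2$, put a
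node $u\in V_i$ into $X$ if
\[
z_u<\theta_i\le z_u+x_u\qquad\text{or}\qquad \theta_{3-i}\le x_u,
\]
and let $Z_i=\{v\in V_i-X: z_v\ge\theta_i\}$. Since $x_s=x_t=0$, we have
$s\in Z_1$ and $t\in Z_2$.

Let $uv\in A$ with $v\in Z_i$. If $u\in V_i$, then $z_u+x_u\ge\theta_i$, so
$u\in Z_i\cup X$. If $u\in V_{3-i}$, then $x_u\ge\theta_i$, so $u\in X$. Thus
$\Gamma(Z_i)\subseteq X$, and $(Z_1,Z_2)$ is a separated pair of cost at most
$w(X)$.

We show that $\Pr[u\in X]\le\frac32x_u$, where by symmetry $u\in V_1$. This is
trivial if $x_u\ge\frac23$. Otherwise the event $\theta_2\le x_u$ forces
$\theta_1=\theta_2+\frac13$. Hence $u\in X$ implies
\[
\theta_1\in I\cup J,\qquad\text{where } I=(z_u,z_u+x_u]
\text{ and } J=(\tfrac23,x_u+\tfrac13].
\]
If $x_u\le\frac13$, then $J$ is empty. If $x_u>\frac13$ and $z_u\ge\frac13$,
then $J\subseteq I$, because $z_u\le 1-x_u<\frac23$. If $z_u<\frac13$, then
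$(I\cup J)\cap(\frac13,1]\subseteq(\frac13,x_u+\frac13]$. In every case
$\theta_1$ lies in a fixed interval of length $x_u$, and this has probability
at most $\frac32x_u$.

The outcome changes only when $\theta$ or $\theta+\frac13$ passes one of the
numbers $z_v$, $x_v$, $z_v+x_v$. So we can list all the $O(n)$ outcomes and
take the cheapest.
\end{proof}

\section{Blocking arborescences when the sides are unknown}\label{sec:general}

In view of Lemma \ref{lem:round}, it would be enough to find a partition of
$V$ that puts the two sets of an optimal separated pair into different
classes. We show that if a natural attempt at this fails, then the failure
itself produces a good solution.

\subsection{Committees}\label{sec:committee}

Let $\Pi$ be a finite set of \emph{voters} with weights $f:\Pi\to\Rset_+$, and
let $\Omega$ be a finite non-empty set of \emph{candidates}. Every voter $\pi$
has a score function $h_\pi:\Omega\to\Rset$. We say that $\pi$ \textbf{prefers}
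$u\in\Omega$ to the committee $K\subseteq\Omega$ if $h_\pi(u)>h_\pi(z)$ for
every $z\in K$.

\begin{lemma}[Jiang, Munagala, Wang \cite{JMW}]\label{lem:committee}
For every real $p>0$ there is a committee $K$ with $|K|\le 24p$ such that, for
each $u\in\Omega$, the voters who prefer $u$ to $K$ have total weight at most
$f(\Pi)/p$.
\end{lemma}

\begin{proof}
We use induction on the least integer $j\ge0$ with $(3/4)^jp\le1$. For $p\le1$
take $K=\emptyset$. Let $p>1$, $k=\lfloor 6p\rfloor$ and $F=f(\Pi)$.

If $u,z_1,\dots,z_k$ are drawn independently from the same distribution on
$\Omega$, then by symmetry any given voter prefers $u$ to $\{z_1,\dots,z_k\}$
with probability at most $1/(k+1)$. By the minimax theorem, there is therefore
a random non-empty committee $\mathbf K$ of size at most $k$ such that, for
every fixed $u$, the expected weight of the voters who prefer $u$ to
$\mathbf K$ is at most $F/(k+1)$.

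Let $m_\pi$ be a median of $\max_{z\in\mathbf K}h_\pi(z)$. Each voter reaches
its median with probability at least $\frac12$. Hence for some outcome $K_0$
of $\mathbf K$, the set $\Pi_0=\{\pi:\max_{z\in K_0}h_\pi(z)\ge m_\pi\}$ has
weight at least $F/2$. A voter $\pi\in\Pi_0$ who prefers $u$ to $K_0$ has
$h_\pi(u)>m_\pi$, and so prefers $u$ to $\mathbf K$ with probability at least
$\frac12$. The weight of such voters is thus at most $2F/(k+1)\le F/(3p)$.

By induction, applied to $\Pi-\Pi_0$ and $3p/4$, there is a committee $K_1$ of
size at most $18p$ such that the voters of $\Pi-\Pi_0$ who prefer any given
$u$ to $K_1$ have weight at most $(F/2)/(3p/4)=2F/(3p)$. Take $K=K_0\cup K_1$.
\end{proof}

\subsection{Anchor sets}\label{sec:anchor}

In this subsection the network is arbitrary. Let $S^*$ and $T^*$ be disjoint
non-empty node sets such that $\lambda^*=\lambda(S^*,T^*)$ is finite. They
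stand for the two sides of an unknown solution. Note that
$\lambda(S,T)\le\lambda^*$ whenever $S\subseteq S^*$ and $T\subseteq T^*$.

\begin{theorem}\label{thm:anchor}
Let $s\in S^*$, $t\in T^*$ and $q\ge1$. There are sets $S,T$ with
$s\in S\subseteq S^*$, $t\in T\subseteq T^*$ and $|S|,|T|\le 70q+1$ that have
the following property. For every minimum $(S,T)$-cut $C$, every $u\in S^*$
and every $v\in T^*$, there is an $(S+u,T+v)$-cut $C'$ with
$\Delta(C'|C)\le\lambda^*/q$.
\end{theorem}

We call $S$ and $T$ \textbf{anchor sets}. The cut $C$ may place many nodes of
$S^*\cup T^*$ on the wrong side, but any one of them can be moved to the right
side while changing only a little of $\delta(C)$. We first deal with the side
of $S^*$ alone.

\begin{lemma}\label{lem:oneside}
Let $s\in S^*$ and $p\ge1$. There are sets
$s\in S_0\subseteq S\subseteq S^*$ with $|S|\le35p+1$ such that the following
holds, where $C_u$ denotes the smallest minimum $(S_0+u,T^*)$-cut. If
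$u\in S^*$, $\emptyset\ne T\subseteq T^*$ and $C$ is a minimum $(S,T)$-cut,
then the arcs of $\delta(C_u)$ with tail outside $C$ have total capacity at
most $\lambda^*/p$.
\end{lemma}

\begin{proof}
Start with $S_0=\{s\}$. As long as some $u\in S^*$ satisfies
$\lambda(S_0+u,T^*)>\lambda(S_0,T^*)+\lambda^*/(6p)$, add it to $S_0$. This
happens at most $6p$ times. At the end, with $F=\lambda(S_0,T^*)\le\lambda^*$,
we have
\begin{equation}\label{eq:near}
d(C_u)\le F+\frac{\lambda^*}{6p}\qquad\text{for every }u\in S^*.
\end{equation}

By the max-flow min-cut theorem there is a family $\Pi$ of paths from $S_0$ to
$T^*$, with weights $f$ summing to $F$, such that the weight of the paths
through any arc is at most its capacity. These paths are the voters, and the
nodes of $S^*$ are the candidates. Each path $\pi$ starts in $C_u$ and ends
outside $C_u$. Let $h_\pi(u)$ be the position along $\pi$ of its first arc in
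$\delta(C_u)$. Apply Lemma \ref{lem:committee} with the parameter $6p/5$ to
obtain a committee $K$, and let $S=S_0\cup K$. Then
$|S|\le 1+6p+144p/5\le 35p+1$.

Let $u$, $T$ and $C$ be as in the statement. By Claim \ref{cl:mono}, we have
$C_z\subseteq C$ for every $z\in K$. Suppose that the path $\pi$ does not
prefer $u$ to $K$, that is, $h_\pi(u)\le h_\pi(z)$ for some $z\in K$. The
tails of the first $h_\pi(z)$ arcs of $\pi$ all lie in $C_z$. So $\pi$ uses an
arc of $\delta(C_u)$ whose tail is in $C$. Such paths have total weight at
least $F-5\lambda^*/(6p)$, and this is therefore a lower bound on the capacity
of the arcs of $\delta(C_u)$ with tail in $C$. Subtracting it from
\eqref{eq:near} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:anchor}]
Let $p=2q$, and take $S_0$, $S$ and the cuts $C_u$ from Lemma
\ref{lem:oneside}. Apply the lemma also to the reversed network, with the
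roles of $S^*$ and $T^*$ exchanged, and take the complements of the cuts
obtained. This gives sets $t\in T_0\subseteq T\subseteq T^*$ with
$|T|\le35p+1$, and a minimum $(S^*,T_0+v)$-cut $C^v$ for each $v\in T^*$. For
every minimum $(S,T)$-cut $C$, the arcs of $\delta(C^v)$ with head in $C$ have
total capacity at most $\lambda^*/p$.

Fix $C$, $u$ and $v$, and let
\[
C'=C_u\cup(C\cap C^v).
\]
We have $u\in C_u$ and $S\subseteq C\cap C^v$. Moreover, $C_u$ avoids $T^*$,
the cut $C$ avoids $T$, and $v\notin C^v$. So $C'$ is an $(S+u,T+v)$-cut.
Claim \ref{cl:mono} gives $C_u\subseteq C^v$, and hence $C'\subseteq C^v$.

Consider an arc $xy\in\delta(C')-\delta(C)$. If $x\notin C$, then $x\in C_u$,
so $xy$ is an arc of $\delta(C_u)$ with tail outside $C$. If $x\in C$, then
$y\in C$ as well, and $y\notin C'$ implies $y\notin C^v$. Since
$x\in C'\subseteq C^v$, in this case $xy$ is an arc of $\delta(C^v)$ with head
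in $C$. Therefore $\Delta(C'|C)\le2\lambda^*/p=\lambda^*/q$.
\end{proof}

\subsection{Nodes that fit on both sides}\label{sec:both}

We return to the network $H$ of Section \ref{sec:variants}. The next lemma
takes a node that can be moved to either side at small extra cost. It builds a
new set around this node, almost all of whose in-neighbours are charged twice
by the cut.

\begin{lemma}\label{lem:both}
Let $S_1,S_2\subseteq V$ be non-empty, let $C$ be a minimum
$(S_1^1,S_2^2)$-cut with $d(C)<\infty$, and let $v\in V$. Suppose that $C'$
and $C''$ are $(S_1^1,S_2^2)$-cuts with $v^1\in C'$ and $v^2\notin C''$, and
that both have extra cost at most $\eta<\infty$ over $C$. Let
$R=Z_1(C')\cap Z_2(C'')$. Then
\begin{equation}\label{eq:pairs}
(R,Z_2(C'))\qquad\text{and}\qquad(Z_1(C''),R)
\end{equation}
are separated pairs, and one of them has cost at most $d(C)/2+4\eta$.
\end{lemma}

\begin{proof}
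Both $d(C')$ and $d(C'')$ are finite, so $(Z_1(C'),Z_2(C'))$ and
$(Z_1(C''),Z_2(C''))$ are separated pairs by Claim \ref{cl:H}. As $v\in R$,
the pairs in \eqref{eq:pairs} arise from these by replacing one set with a
non-empty subset. So they are separated, too.

Since $d(C)\le d(C')$, we have $c(\delta(C)-\delta(C'))\le\Delta(C'|C)$. Thus
the symmetric difference of $\delta(C)$ and $\delta(C')$ has capacity at most
$2\eta$, and the same holds for $C''$. Let $B$ be the set of nodes that, for
$i=1$ or for $i=2$, belong to some but not all of $X_i(C)$, $X_i(C')$ and
$X_i(C'')$. Then $w(B)\le4\eta$. We claim that
\begin{equation}\label{eq:shared}
\Gamma(R)\subseteq(X_1(C)\cap X_2(C))\cup B.
\end{equation}
Let $u\in\Gamma(R)-B$. By Claim \ref{cl:H}, the node $u$ lies both in
$Z_1(C')\cup X_1(C')$ and in $Z_2(C'')\cup X_2(C'')$. As $u\notin R$, it lies
in $X_1(C')$ or in $X_2(C'')$. If $u\in X_1(C')$, then $u\in X_1(C'')$, so
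$u\notin Z_2(C'')$, and therefore $u\in X_2(C'')$. If $u\in X_2(C'')$, then
$u\in X_2(C')$, so $u\notin Z_1(C')$, and therefore $u\in X_1(C')$. Hence $u$
is in both $X_1(C')$ and $X_2(C'')$, and $u\notin B$ gives \eqref{eq:shared}.

We also have $\Gamma(Z_2(C'))\subseteq X_2(C)\cup B$ and
$\Gamma(Z_1(C''))\subseteq X_1(C)\cup B$. So the two pairs cost at most
$w(X_2(C))+4\eta$ and $w(X_1(C))+4\eta$, respectively. The average of these
two bounds is $d(C)/2+4\eta$.
\end{proof}

\subsection{A polynomial-time algorithm}\label{sec:alg}

The algorithm tries all small sets as anchor sets. For each choice it assigns
every node to the side where the node has the smaller extra cost, and it
rounds the linear program of the resulting partition. Along the way it records
the pairs given by Lemma \ref{lem:both}. We use Theorem \ref{thm:anchor} with
$q=16$, so the anchor sets have at most $1121$ elements.

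\medskip
{\sffamily
\noindent Algorithm NODE\_DOUBLE\_CUT

\noindent\textbf{INPUT} A digraph $D=(V,A)$ and weights $w:V\to\Qset_+$

\noindent\textbf{OUTPUT} A separated pair of cost at most $\frac32\opt$

\begin{enumerate}
\item For all non-empty $S_1,S_2\subseteq V$ with $|S_1|,|S_2|\le1121$ and
  $\lambda(S_1^1,S_2^2)<\infty$ in $H$ do
  \begin{enumerate}
  \item Find a minimum $(S_1^1,S_2^2)$-cut $C$.
  \item For each $v\in V$, find an $(S_1^1+v^1,S_2^2)$-cut $C'$ and an
    $(S_1^1,S_2^2+v^2)$-cut $C''$, each of minimum extra cost over $C$. Let
    $a_1(v)=\Delta(C'|C)$ and $a_2(v)=\Delta(C''|C)$. If both values are
    finite, record the two pairs \eqref{eq:pairs}.
  \item Let $V_1=\{v: a_1(v)\le a_2(v)\}$ and $V_2=V-V_1$.
  \item For all $s\in V_1$ and $t\in V_2$, solve the program \eqref{eq:lp}. If
    it is feasible, round an optimal solution by Lemma \ref{lem:round} and
    record the resulting pair.
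  \end{enumerate}
\item Return the cheapest recorded pair.
\end{enumerate}
}

\begin{theorem}\label{thm:main}
Algorithm \textsf{NODE\_DOUBLE\_CUT} is a deterministic polynomial time
$3/2$-approximation algorithm for Problem \ref{prob:double}.
\end{theorem}

\begin{proof}
Every recorded pair is separated, by Lemmas \ref{lem:round} and
\ref{lem:both}. Let $(Z_1,Z_2)$ be a separated pair of cost $\opt$. Apply
Theorem \ref{thm:anchor} in $H$ with $S^*=Z_1^1$, $T^*=Z_2^2$ and $q=16$. By
Claim \ref{cl:H} we have $\lambda^*\le2\,\opt$. Consider the iteration in
which $S_1^1$ and $S_2^2$ are the resulting anchor sets. In this iteration
$d(C)\le2\,\opt$, and
\[
a_i(v)\le\opt/8\qquad\text{for } i=1,2 \text{ and every } v\in Z_i .
\]
There are two cases.
\begin{enumerate}
\item Suppose that $Z_1\subseteq V_1$ and $Z_2\subseteq V_2$. For $s\in Z_1$
  and $t\in Z_2$ the program \eqref{eq:lp} has value at most $\opt$. So Step
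  1(d) records a pair of cost at most $\frac32\opt$.
\item Otherwise there is a node $v\in Z_i\cap V_{3-i}$ for some $i$. Then
  $a_{3-i}(v)\le a_i(v)\le\opt/8$. By Lemma \ref{lem:both} with $\eta=\opt/8$,
  Step 1(b) records a pair of cost at most $\opt+4\cdot\opt/8=\frac32\opt$.
\end{enumerate}
The running time is bounded in the next subsection.
\end{proof}

\subsection{Running time}\label{sec:time}

There are $O(n^{2242})$ choices of $(S_1,S_2)$. Each requires $2n+1$ minimum
cut computations in a network on $4n$ nodes, and the solution and rounding of
at most $n^2$ linear programs of polynomial size. The committees and the path
decompositions occur only in the analysis. We have made no attempt to reduce
the exponent.

\section{Bicuts and linear 3-cuts}\label{sec:two}

For Problems \ref{prob:bicut} and \ref{prob:lin} we need only the first half
of $H$. A \textbf{separation} is a partition $(P,Y,W)$ of $V$ into three
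possibly empty sets such that no arc goes from $W$ to $P$. Its weight is
$w(Y)$. It is an \textbf{$(S,T)$-separation} if $S\subseteq P$ and
$T\subseteq W$. In the subnetwork of $H$ induced by the nodes $v^1$ and
$\bar v^1$ ($v\in V$), the sets $C$ with $d(C)<\infty$ correspond bijectively
to the separations, via $P=\{v:v^1\in C\}$ and $W=\{v:\bar v^1\notin C\}$.
Here $\delta(C)=\{\bar v^1v^1:v\in Y\}$. Applying Theorem \ref{thm:anchor}
with $S^*=\{v^1:v\in P^*\}$ and $T^*=\{\bar v^1:v\in W^*\}$, we get the
following.

\begin{cor}\label{cor:anchor}
Let $(P^*,X^*,W^*)$ be a separation with $P^*,W^*\ne\emptyset$, and let
$q\ge1$. There are sets $S\subseteq P^*$ and $T\subseteq W^*$, each of size at
most $70q+1$ and each containing one prescribed node, with the following
property. If $(P,Y,W)$ is a minimum weight $(S,T)$-separation, then
$w(Y)\le w(X^*)$, and for all $u\in P^*$ and $v\in W^*$ there is an
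$(S+u,T+v)$-separation $(P',Y',W')$ with $w(Y'-Y)\le w(X^*)/q$.
\end{cor}

The role of Lemma \ref{lem:round} will be played by a classical result.

\begin{theorem}[Hochbaum \cite{Hoch}]\label{thm:vc}
Given a node-weighted undirected graph together with a proper colouring by
$k\ge2$ colours, a vertex cover of weight at most $2-2/k$ times the minimum
can be found in polynomial time.
\end{theorem}

The same factor is achievable among the covers that avoid a given set of
nodes, if there are such covers. Indeed, all neighbours of that set must be
chosen, and the theorem can be applied to the rest of the graph.

For $L_1,L_2\subseteq V$, let $G(L_1,L_2)$ be the undirected graph on $V$ that
has an edge $uv$ for each arc $uv$ of $D$ entering $L_1$ or $L_2$. If $X$ is a
vertex cover of this graph, then no arc of $D-X$ enters $L_1-X$ or $L_2-X$.
Colouring the nodes according to their membership in $L_1$ and $L_2$ is a
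proper colouring. It uses at most four colours, and at most three if
$L_1\subseteq L_2$.

\subsection{Linear 3-cuts}

\begin{theorem}\label{thm:lin}
Problem \ref{prob:lin} has a deterministic polynomial time $4/3$-approximation
algorithm.
\end{theorem}

\begin{proof}
We use $q=6$. Go through all sets $S\ni t$ and $T\ni s$ of size at most $421$
for which an $(S,T)$-separation exists, and find one of minimum weight, say
$(P,Y,W)$. For each node $v$, let $a(v)$ be the minimum of $w(Y'-Y)$ over the
$(S+v,T)$-separations $(P',Y',W')$. Similarly, let $b(v)$ be the minimum of
$w(Y''-Y)$ over the $(S,T+v)$-separations $(P'',Y'',W'')$. The minimum over an
empty family is $\infty$.

If both values are finite, record $Y'\cup Y''$ for the two minimizers. This
set is feasible with $r=v$. Indeed, $v\notin S\cup T$, the set avoids $s$, $v$
and $t$, the set $Y'$ meets all paths from $s$ to $v$ or $t$, and $Y''$ meets
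all paths from $v$ to $t$. Its weight is at most $w(Y)+a(v)+b(v)$. In
addition, put the set $L=\{v:a(v)\le b(v)\}$ on a list.

Next, go through all listed sets $L_1,L_2$ and all nodes $r$ with
$t\in L_1\cap L_2$, $r\in L_2-L_1$ and $s\notin L_2$. If $G(L_1\cap L_2,L_2)$
has a vertex cover avoiding $s,r,t$, then record a $4/3$-approximate one,
using Theorem \ref{thm:vc} with $k=3$. Any such cover is feasible for Problem
\ref{prob:lin}. Return the lightest recorded set.

Let $X^*$ be an optimal solution, with middle node $r$. Let $P_1^*$ be the set
of nodes that reach $t$ in $D-X^*$, let $P_2^*$ be the set of those that reach
$t$ or $r$, and put $W_i^*=V-X^*-P_i^*$. For $i=1,2$, the triple
$(P_i^*,X^*,W_i^*)$ is a separation with $t\in P_i^*$ and $s\in W_i^*$. Let
$L_i$ be the set listed for its anchor sets, as given by Corollary
\ref{cor:anchor}. In that iteration $w(Y)\le\opt$, and we have $a\le\opt/6$ on
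$P_i^*$ and $b\le\opt/6$ on $W_i^*$.

If some node $v$ lies in $P_i^*-L_i$ or in $W_i^*\cap L_i$, then both $a(v)$
and $b(v)$ are at most $\opt/6$. A set of weight at most $\frac43\opt$ is then
recorded. Otherwise $L_i-X^*=P_i^*$ for $i=1,2$, and also
$(L_1\cap L_2)-X^*=P_1^*$. In this case the triple $L_1,L_2,r$ is considered,
and $X^*$ is a vertex cover of $G(L_1\cap L_2,L_2)$ avoiding $s,r,t$. So again
a set of weight at most $\frac43\opt$ is recorded.
\end{proof}

\subsection{Bicuts}

We call a feasible solution of Problem \ref{prob:bicut} a \textbf{bicut}. Here
a single node that fits on both sides does not yet give a cheap solution, and
we need a second round of anchors. The choice of $z_0$ in the next proof is a
weighted form of Landau's argument \cite{Landau} that every tournament has a
king.

\begin{lemma}\label{lem:list}
For an integer $q\ge1$, we can compute a list of bicuts and a list of node
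sets in time $n^{O(q)}$ times a polynomial in the input size, with the
following property. For every separation $(P^*,X^*,W^*)$ with
$W^*\ne\emptyset$ and every $s\in P^*$, at least one of the following holds:
\begin{enumerate}
\item[(i)] some listed bicut has weight at most $(1+2/q)\,w(X^*)$;
\item[(ii)] some listed set $L$ satisfies $s\in L$, $L\cap W^*=\emptyset$ and
  $w(P^*-L)\le w(X^*)/q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Go through all non-empty sets $S,T$ of size at most $70q+1$ for which an
$(S,T)$-separation exists, and find one of minimum weight, say $(P,Y,W)$. Let
$w_Y$ be obtained from $w$ by setting the weights in $Y$ to zero. For
$u,v\in V$, let $\kappa(u,v)$ be the minimum $w_Y$-weight of a set
$X\subseteq V-\{u,v\}$ that meets every path from $u$ to $v$. This value is
$\infty$ if $u=v$ or $uv\in A$.

Whenever $\kappa(u,v)$ and $\kappa(v,u)$ are both finite, list the union of
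the two minimizers. It is a bicut of weight at most
$w(Y)+\kappa(u,v)+\kappa(v,u)$. Furthermore, for every finite value $\tau$
taken by $\kappa$ and every $K\subseteq V$ with
$|K|\le2+\lceil\log_2 3q\rceil$, list the set
\[
L(\tau,K)=\{u\in V:\kappa(u,z)>\tau\text{ for some }z\in K\}.
\]

Now fix $(P^*,X^*,W^*)$ and $s$, and consider the iteration in which $S,T$ are
the anchor sets of Corollary \ref{cor:anchor}. Then $w(Y)\le w(X^*)$ and
\[
\tau:=\max\{\kappa(v,u):v\in W^*,\ u\in P^*\}\le w(X^*)/q.
\]
Write $u\Rightarrow v$ if $\kappa(u,v)>\tau$. In particular, $u\Rightarrow u$
for every $u$. If some pair of nodes is related in neither direction, then (i)
holds. So assume that $u\Rightarrow v$ or $v\Rightarrow u$ for all $u,v\in V$.

For $z\in P^*$, let $B(z)=\{u\in P^*:u\not\Rightarrow z\}$. By the choice of
$\tau$, every $K\subseteq P^*$ satisfies
\[
K\subseteq L(\tau,K),\qquad L(\tau,K)\cap W^*=\emptyset,\qquad
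P^*-L(\tau,K)=P^*\cap\bigcap_{z\in K}B(z).
\]
It remains to find a small set $K\ni s$ for which the last set is light. The
following observations do this.
\begin{enumerate}
\item \emph{For any weights $\omega\ge0$ and any non-empty $M\subseteq P^*$,
  some $z\in M$ satisfies $\omega(M\cap B(z))\le\omega(M)/2$.} This is clear
  if $\omega(M)=0$. Otherwise note that $z\notin B(z)$, and that $u\in B(z)$
  and $z\in B(u)$ cannot both hold. Hence
  $\sum_{z\in M}\omega(z)\,\omega(M\cap B(z))\le\omega(M)^2/2$, and the
  statement follows by averaging.

\item \emph{If $z_0\in P^*$ minimizes $w_Y(B(z_0))$, then
  $w_Y(B(z_0))\le2\tau$.} Let $M=B(z_0)$, which we may assume to be non-empty.
  Choose $z\in M$ with $w_Y(M\cap B(z))\le w_Y(M)/2$. Since
  $z\not\Rightarrow z_0$, there is a set $X\subseteq V-\{z,z_0\}$ with
  $w_Y(X)\le\tau$ that meets all paths from $z$ to $z_0$. Any node
  $u\in B(z)-M$ satisfies $z\Rightarrow u$ and $u\Rightarrow z_0$. If such a
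  node were outside $X$, then $D-X$ would contain a path from $z$ to $u$ and a
  path from $u$ to $z_0$, which is impossible. Thus $B(z)-M\subseteq X$, and
  \[
  w_Y(M)\le w_Y(B(z))\le w_Y(M)/2+\tau .
  \]

\item Let $M_0=B(z_0)$. By the second observation,
  $w(M_0)\le w(Y)+2\tau\le3w(X^*)$. For $j=1,\dots,\lceil\log_2 3q\rceil$, use
  the first observation with $\omega=w$ to choose $z_j\in M_{j-1}$ such that
  $M_j=M_{j-1}\cap B(z_j)$ has at most half the weight of $M_{j-1}$. Stop
  early if the set becomes empty. The last set $M_j$ has weight at most
  $w(X^*)/q$.
\end{enumerate}
So (ii) holds for $L(\tau,K)$, where $K$ consists of $s$ and the chosen nodes
$z_0,z_1,\dots$
\end{proof}

\begin{theorem}\label{thm:bicut}
For every fixed $\eps>0$, Problem \ref{prob:bicut} has a deterministic
polynomial time $(3/2+\eps)$-approximation algorithm.
\end{theorem}

\begin{proof}
Compute the lists of Lemma \ref{lem:list} for $q=\lceil3/\eps\rceil$. Go
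through all listed sets $L_1,L_2$ and all nodes $s\in L_1-L_2$ and
$t\in L_2-L_1$. If $G(L_1,L_2)$ has a vertex cover avoiding $s$ and $t$, then
find a $3/2$-approximate one, using Theorem \ref{thm:vc} with $k=4$. After the
deletion of such a cover, neither of $s$ and $t$ reaches the other, so the
cover is a bicut. Return the lightest of these covers and of the listed
bicuts.

Let $X^*$ be an optimal bicut, and let $s$ and $t$ be mutually unreachable in
$D-X^*$. Let $P_1^*$ and $P_2^*$ be the sets of nodes of $D-X^*$ that reach
$s$ and $t$, respectively, and put $W_i^*=V-X^*-P_i^*$. Then $t\in W_1^*$ and
$s\in W_2^*$. Apply Lemma \ref{lem:list} to $(P_1^*,X^*,W_1^*)$ with the node
$s$, and to $(P_2^*,X^*,W_2^*)$ with the node $t$. If (i) holds in either
case, then we are done, as $2/q\le\eps$. Otherwise (ii) gives listed sets
$L_1,L_2$ with $s\in L_1-L_2$ and $t\in L_2-L_1$. The set
\[
X=X^*\cup(P_1^*-L_1)\cup(P_2^*-L_2)
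\]
avoids $s$ and $t$, and its weight is at most $(1+2/q)\,\opt$.

We check that $X$ is a vertex cover of $G(L_1,L_2)$. Suppose that an arc $uv$
enters $L_i$ and that $u,v\notin X^*$. Then $v\in P_i^*$, because
$L_i\cap W_i^*=\emptyset$. Hence $u\in P_i^*-L_i\subseteq X$, as required. The
algorithm therefore finds a bicut of weight at most
$\frac32(1+2/q)\,\opt\le(\frac32+\eps)\,\opt$.
\end{proof}

\section{Further notes}\label{sec:further}

The size bound in Theorem \ref{thm:anchor} is optimal up to a constant factor.
For an integer $q\ge2$, take the network with arcs $u_1t,\dots,u_{q-1}t$ of
unit capacity, and let $S^*=\{u_1,\dots,u_{q-1}\}$ and $T^*=\{t\}$. The
minimum $(S,\{t\})$-cut is $S$ itself, and any cut containing a further node
of $S^*$ has extra cost at least $1>\lambda^*/q$. So $S$ must be all of $S^*$.
In particular, a single anchor node cannot suffice for this theorem.

Theorem \ref{thm:main} is consistent with the hardness of approximating the
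fixed-terminal double cut problem within $2-\eps$. The pairs in Lemma
\ref{lem:both} replace one of the two sides by the new set $R$, which need not
contain the terminal of that side. This step is available only when the
terminals are free.

Three questions remain open here. We do not know whether the $\eps$ in Theorem
\ref{thm:bicut} can be removed. Our arguments do not apply to the node bicut
problem with exactly one prescribed terminal, for which \cite{BCKLX} gives the
bounds $3/2$ and $2$, since the bicuts listed in Lemma \ref{lem:list} ignore
that terminal. Finally, it would be valuable to reach the factor $3/2$ for
Problem \ref{prob:double} with a running time of small degree.

\end{document}
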